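\documentclass{amsart}
\usepackage[utf8]{inputenc}
\usepackage{amssymb}
\usepackage{amsthm}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{prop}[thm]{Proposition}

\theoremstyle{definition}
\newtheorem{dfn}[thm]{Definition}
\newtheorem{ntn}[thm]{Notation}
\newtheorem{claim}[thm]{Claim}

\newcommand{\uh}{\mathbin{\upharpoonright}}
\DeclareMathOperator{\wt}{wt}
\DeclareMathOperator{\dom}{dom}

\begin{document}

\title{Limit Complexities, Minimal Descriptions, and Chaitin's $\Omega$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Write $K$ for prefix-free Kolmogorov complexity and $n^*$ for the first
minimal description of $n$. Downey, Liu, Ng and Turetsky proved that
$K^{\emptyset'}(\sigma)$ agrees with $\limsup_n K(\sigma\mid n^*)$ up to an
additive constant, and deduced that $n$-randomness can be defined from
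unrelativized $K$. Their proof uses a priority argument to build a semi-low set
of minimal descriptions. We give a short proof in which nothing is constructed
by stages. The required $\emptyset'$-c.e.\ request set is given by an explicit
formula, and it has finite weight because $\Omega$ is random. The only theorem
about complexity that the proof assumes is the Machine Existence Theorem.
\end{abstract}

\maketitle

\section{Introduction}

\subsection{Limit complexities and $n$-randomness}
This paper is about removing the oracle from relativized prefix-free
complexity. By the relativized form of Schnorr's Theorem (see \cite{DH}), a real
$X$ is $(m+1)$-random exactly when $K^{\emptyset^{(m)}}(X\uh n)\ge^+ n$. Here
and below, a superscript $+$ means that the relation holds up to an additive
constant.

For $2$-randomness the oracle has long been known to be dispensable: the
$2$-random reals are those with infinitely many initial segments of maximal
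complexity, up to a constant. This is due to Miller \cite{Mi04} and to Nies,
Stephan and Terwijn \cite{NST} for plain complexity, and to Miller \cite{Mi09}
for $K$. In the function $K^{\emptyset'}$ itself, the oracle can be traded for a
large condition.

\begin{thm}[Bienvenu, Muchnik, Shen and Vereshchagin \cite{BMSV}]
\label{thm:bmsv}
\[
\limsup_n K(\sigma\mid n)=^+K^{\emptyset'}(\sigma).
\]
\end{thm}

Downey, Liu, Ng and Turetsky showed that the conditions may be restricted to
minimal descriptions.

\begin{ntn}
We identify strings with natural numbers. Let $U$ be the universal prefix-free
machine defining $K$. The set of minimal descriptions is
\[
M_U=\{\tau\in\dom(U): |\tau|=K(U(\tau))\},
\]
and $n^*$ is the first member of $M_U$ on which $U$ is seen to output $n$. For an
infinite set $S$ of strings, $\limsup_{\tau\in S}$ is taken along any listing of
$S$ without repetitions.
\end{ntn}

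\begin{thm}[Downey, Liu, Ng and Turetsky \cite{DLNT}]
\label{thm:main}
Every universal prefix-free machine $U$ satisfies
\[
\limsup_n K(\sigma\mid n^*)=^+\limsup_{\tau\in M_U}K(\sigma\mid\tau)
=^+K^{\emptyset'}(\sigma),
\]
with constants independent of $\sigma$.
\end{thm}

Our purpose is to give a short proof of this theorem\footnote{It is Theorem 1.4
in the arXiv version of \cite{DLNT}, whose numbering we follow. It is printed
there with $=$ for $=^+$. The form with $=^+$ is the one proved there, and a
change of machines can shift the terms by a constant.}, which we do in
\S\ref{sec:main}. The theorem matters because Symmetry of Information turns
$K(\sigma\mid n^*)$ into $K(\sigma,n)-K(n)$, an expression with neither an oracle
nor a condition. In \S\ref{sec:nrandom} we recall how this leads to
$n$-randomness.

\subsection{Earlier arguments and the role of $\Omega$}
The difficult part of Theorem \ref{thm:main} is the inequality
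\begin{equation}\label{eq:hard}
K^{\emptyset'}(\sigma)\le^+\limsup_n K(\sigma\mid n^*).
\end{equation}
The proof in \cite[\S\S4--5]{DLNT} has three parts. The argument for Theorem
\ref{thm:bmsv} is extended to conditions drawn from any infinite semi-low set. A
priority construction then produces a special universal machine together with an
infinite semi-low set of its minimal descriptions. Finally, an invariance lemma
transfers the result to other machines. A low set cannot be used in place of the
semi-low one, since every infinite $\Delta^0_2$ subset of $M_U$ computes
$\emptyset'$ \cite[Theorem 1.6]{DLNT}.

Another route can be extracted from earlier work of Bauwens \cite[\S3]{Ba} on
$2$-randomness. He shows that if $f_n\ge0$ are uniformly lower semicomputable
functions on $2^\omega$ with $\sum_n\int f_n<\infty$, then
$\liminf_n 2^{K(n)}f_n$ is bounded by an integrable function that is lower
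semicomputable in $\emptyset'$. Let $f_n$ equal $2^{i+1-K(i,n)}$ on the cylinder
$[0^i1]$, and integrate the bound over each cylinder. The Coding Theorem and
Symmetry of Information then give \eqref{eq:hard}. Here the work lies in
Bauwens's lemma, which is proved by building, for each value of a parameter, a
sequence of functions on $2^\omega\times\mathbb R_{\ge0}$ with a moving
threshold, and then showing that some value of the parameter succeeds.

Our proof uses neither construction, and it makes no attempt to recognize
minimal descriptions. We give \emph{every} description $\tau$ an interval of
length $O(2^{-|\tau|})$, placed so that the interval of $n^*$ covers the $n$th
step in the approximation to $\Omega$. If $K(\sigma\mid n^*)\le k$ for almost all
$n$, then the intervals of the $\tau$ with $K(\sigma\mid\tau)\le k$ cover a left
neighbourhood of $\Omega$. After each component of their union is doubled in
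length, $\Omega$ itself is covered, and this is an event that $\emptyset'$ can
enumerate. When it occurs we request a description of $\sigma$ of length $k$.
These requests have finite weight because $\Omega$ is random. The argument
applies directly to every $U$, and it yields Theorem \ref{thm:bmsv} as a
by-product.

The ingredients have precedents. The use of $\Omega$ was suggested by Miller's
theorem \cite{Mi09} that $\Omega$ fails to be $Z$-random when
$K(n)-K^Z(n)\to\infty$. Bienvenu and Shen \cite[\S4]{BS} show that the sum of a
computable series can be covered cheaply once almost all of its steps can, and
Lemma \ref{lem:double} is a static form of their observation. The randomness of
$\Omega$ is due to Chaitin \cite{Ch}; the proof we include in
\S\ref{sec:chaitin} adapts an argument from \cite[\S6]{BS}. The easy half of
Theorem \ref{thm:main} is proved as in \cite{BMSV}. What we add is to form the
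covers for all pairs $(\sigma,k)$ at once, and to read a request set off them at
the point $\Omega$.

\subsection{Request sets and open sets}
Conditional and relativized complexity may be defined from any universal
machines, which as usual are prefix-free for each condition and each oracle.
Directly from the definition, the relation $K(\sigma\mid\tau)\le k$ is c.e., and
$\sum_\sigma2^{-K(\sigma\mid\tau)}\le1$ for each $\tau$.

\begin{dfn}
A \emph{request set} is a set $A\subseteq2^{<\omega}\times\omega$. Its
\emph{weight} is $\wt(A)=\sum_{(\sigma,k)\in A}2^{-k}$.
\end{dfn}

\begin{thm}[Machine Existence Theorem; see {\cite[\S3.6]{DH}}]
\label{thm:kc}
If a request set $A$ is c.e.\ in $Z$ and has finite weight, then there is a
$d\in\omega$ such that $K^Z(\sigma)\le k+d$ for all $(\sigma,k)\in A$.
\end{thm}

We write $\lambda$ for Lebesgue measure on $\mathbb R$. A set
$V\subseteq\mathbb R$ is \emph{effectively open} if it is the union of a c.e.\
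family of open intervals with rational endpoints. By compactness, the relation
$[p,q]\subseteq V$ on rationals $p<q$ is then c.e., uniformly in $V$.

\section{Chaitin's Theorem}
\label{sec:chaitin}

From now on $U$ is an arbitrary universal prefix-free machine. Let
$\rho_0,\rho_1,\dots$ be a computable listing of $\dom(U)$ without repetitions,
and put
\[
\Omega_n=\sum_{i<n}2^{-|\rho_i|},\qquad
\Omega=\lim_n\Omega_n\le1,\qquad
J_n=[\Omega_n,\Omega_{n+1}].
\]
So $J_n$ has length $2^{-|\rho_n|}$, and these intervals lie end to end and fill
$[0,\Omega)$.

\begin{thm}[Chaitin \cite{Ch}]
\label{thm:chaitin}
If the sets $G_j$ are uniformly effectively open and $\lambda(G_j)\le4^{-j}$ for
all $j\in\omega$, then $\Omega\notin G_j$ for some $j$.
\end{thm}

\begin{proof}
The request set $\{(U(\rho_n),|\rho_n|-j):J_n\subseteq G_j\}$ is c.e., and its
weight is at most $\sum_j2^j\lambda(G_j)\le2$. Let $d$ be its constant from
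Theorem \ref{thm:kc}. Then $J_n\subseteq G_{d+1}$ implies $\rho_n\notin M_U$. If
the open set $G_{d+1}$ contained $\Omega$, it would contain almost every $J_n$,
and $M_U$ would be finite. But $M_U$ contains a description of every string.
\end{proof}

\section{Doubling open sets}
\label{sec:double}

The following operation stretches each component of an open set to the right, to
twice its length.

\begin{dfn}
For a bounded open set $V\subseteq\mathbb R$, let
\[
\widehat V=\bigcup\{(p,\,2q-p): p<q\text{ are rational and }[p,q]\subseteq V\}.
\]
\end{dfn}

If $V$ is effectively open then so is $\widehat V$, uniformly, because
$[p,q]\subseteq V$ is c.e.

\begin{lem}
\label{lem:double}
We have $\lambda(\widehat V)\le2\lambda(V)$. If $y<x$ and $(y,x)\subseteq V$,
then $x\in\widehat V$.
\end{lem}

\begin{proof}
Each $[p,q]\subseteq V$ lies in a component $(a,b)$ of $V$, and then
$(p,2q-p)\subseteq(a,2b-a)$. Summing over the components gives the bound. For
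the second statement, take rationals $p\in(y,x)$ and
$q\in(\frac{p+x}2,x)$. Then $[p,q]\subseteq V$ and $p<x<2q-p$.
\end{proof}

\section{Conditional complexity along minimal descriptions}
\label{sec:main}

We can now prove \eqref{eq:hard}.

\begin{prop}
\label{prop:hard}
$K^{\emptyset'}(\sigma)\le^+\limsup_nK(\sigma\mid n^*)$.
\end{prop}

\begin{proof}
The request set $\{(n,|\rho_n|):n\in\omega\}$ is c.e.\ and has weight $\Omega$,
so there is a $c\in\omega$ with $|n^*|<|\rho_n|+c$ for all $n$. For
$\tau\in\dom(U)$, let $I_\tau$ be the open interval with centre
$\Omega_{U(\tau)}$ and radius $2^{c-|\tau|}$. By the choice of $c$,
\begin{equation}\label{eq:cover}
J_n\subseteq I_{n^*}\quad\text{for all }n.
\end{equation}
For each pair $(\sigma,k)$ and each real $x$, define
\begin{align*}
V_{\sigma,k}&=\bigcup\{I_\tau:\tau\in\dom(U)\text{ and }K(\sigma\mid\tau)\le k\},\\
A_x&=\{(\sigma,k):x\in\widehat V_{\sigma,k}\}.
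\end{align*}
The sets $V_{\sigma,k}$ are bounded and uniformly effectively open, and hence so
are the sets $\widehat V_{\sigma,k}$. Our request set is $A_\Omega$. It is c.e.\
in $\emptyset'$, since the relation $p<\Omega<q$ on rationals is $\Sigma^0_2$.

\begin{claim}
If $\limsup_nK(\sigma\mid n^*)=k<\infty$, then $(\sigma,k)\in A_\Omega$.
\end{claim}

\begin{proof}
Take $m$ such that $K(\sigma\mid n^*)\le k$ for all $n\ge m$. By
\eqref{eq:cover}, $V_{\sigma,k}$ contains
$\bigcup_{n\ge m}J_n=[\Omega_m,\Omega)$. So $\Omega\in\widehat V_{\sigma,k}$ by
Lemma \ref{lem:double}.
\end{proof}

\begin{claim}
$A_\Omega$ has finite weight.
\end{claim}

\begin{proof}
By Lemma \ref{lem:double},
\[
\int_{\mathbb R}\wt(A_x)\,dx
=\sum_{\sigma,k}2^{-k}\lambda(\widehat V_{\sigma,k})
\le2\sum_{\tau\in\dom(U)}\lambda(I_\tau)
\sum_\sigma\sum_{k\ge K(\sigma\mid\tau)}2^{-k}
\le2^{c+3}.
\]
For the last step, the inner double sum is
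$2\sum_\sigma2^{-K(\sigma\mid\tau)}\le2$, and
$\sum_\tau\lambda(I_\tau)=2^{c+1}\Omega$. By Markov's inequality, the set
\[
G_j=\{x:\wt(A_x)>2^{c+3}4^j\}
\]
has measure at most $4^{-j}$. It is effectively open uniformly in $j$, being the
union of the sets $\bigcap_{(\sigma,k)\in D}\widehat V_{\sigma,k}$ over all
finite $D$ with $\wt(D)>2^{c+3}4^j$. By Theorem \ref{thm:chaitin}, some $G_j$
omits $\Omega$.
\end{proof}

The proposition follows from the two claims and Theorem \ref{thm:kc} with
$Z=\emptyset'$.
\end{proof}

The converse holds along all conditions.

\begin{prop}[\cite{BMSV}]
\label{prop:easy}
$\limsup_{\tau\in2^{<\omega}}K(\sigma\mid\tau)\le^+K^{\emptyset'}(\sigma)$.
\end{prop}

\begin{proof}
Let $\emptyset'_s$ be the part of $\emptyset'$ enumerated in $s$ steps. Given
$\tau$, a machine can simulate the universal oracle machine with oracle
$\emptyset'_{|\tau|}$. Hence
$K(\sigma\mid\tau)\le^+K^{\emptyset'_{|\tau|}}(\sigma)$, with a constant
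independent of $\sigma$ and $\tau$. A shortest $\emptyset'$-description of
$\sigma$ makes finitely many oracle queries, so
$K^{\emptyset'_{|\tau|}}(\sigma)\le K^{\emptyset'}(\sigma)$ for all sufficiently
long $\tau$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}]
The strings $n^*$ are distinct members of $M_U$. So Propositions
\ref{prop:hard} and \ref{prop:easy} give
\begin{align*}
K^{\emptyset'}(\sigma)\le^+\limsup_nK(\sigma\mid n^*)
&\le\limsup_{\tau\in M_U}K(\sigma\mid\tau)\\
&\le\limsup_{\tau\in2^{<\omega}}K(\sigma\mid\tau)\le^+K^{\emptyset'}(\sigma).
\end{align*}
All of these terms therefore agree up to a constant. This also proves Theorem
\ref{thm:bmsv}.
\end{proof}

\section{Higher jumps and $n$-randomness}
\label{sec:nrandom}

We finish by checking that the new proof supports the application made in
\cite{DLNT}. Starting from $K_0=K$, define
\[
K_{m+1}(\sigma)=\limsup_n\,[K_m(\langle\sigma,n\rangle)-K_m(n)].
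\]

\begin{cor}[Downey, Liu, Ng and Turetsky \cite{DLNT}]
For each $m$ we have $K_m(\sigma)=^+K^{\emptyset^{(m)}}(\sigma)$. Hence a real
$X$ is $(m+1)$-random if and only if $K_m(X\uh n)\ge^+n$ for all $n$.
\end{cor}

\begin{proof}
Sections \ref{sec:chaitin}--\ref{sec:main} relativize to any oracle $Z$. One
replaces $U$ by a universal prefix-free machine with oracle $Z$, the real
$\Omega$ by its halting probability, ``c.e.''\ by ``c.e.\ in $Z$'', and
$\emptyset'$ by $Z'$. Writing $n^*_Z$ for the first minimal description of $n$ on
that machine, we obtain
\[
K^{Z'}(\sigma)=^+\limsup_nK^Z(\sigma\mid n^*_Z).
\]
Symmetry of Information (Levin and G\'acs \cite{Ga}, Chaitin \cite{Ch}),
relativized to $Z$, states that
$K^Z(\sigma\mid n^*_Z)=^+K^Z(\langle\sigma,n\rangle)-K^Z(n)$. Taking
$Z=\emptyset^{(m)}$, the first assertion follows by induction on $m$. The second
is then Schnorr's Theorem relative to $\emptyset^{(m)}$.
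\end{proof}

\end{document}
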